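\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}

\title{Optimal linear-payment auctions with aftermarket collaboration: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wang and Xu (2026) study auctions after which the seller and the winner both exert non-contractible effort. They show that an optimal linear mechanism allocates by virtual surplus, sets a deterministic value share and reveals the winner's type. We give one short proof for both their winner-pivotal and their seller-pivotal theorem. The revenue bound comes from a single factorization. Incentive compatibility comes from revealed preference, because a bidder's marginal payoff is proportional to a weighted average of his type and his report. The proof does not solve for the optimal share or use its first- or second-order conditions. It also removes the side conditions from their result on general value functions.
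\end{abstract}

\section{Introduction}

\subsection{Motivation}

A licensor or franchisor who selects a partner by auction must often go on working with the winner. A royalty then has two jobs: it screens the bidders, and it divides the incentive to work between the partners. The seller's own effort also depends on what the auction tells her about the winner. Allocation, payments and disclosure must therefore be designed together.

\citet{WWX}, henceforth WWX, solve this problem for linear payments in two scenarios, which differ in whose effort is indispensable. Their main result is stated once for each scenario, as their Theorems 1 and 2, and its proof takes nine appendices. Much of that work concerns the optimal share, which is defined only implicitly. They locate it by Kuhn--Tucker conditions, prove uniqueness by a case analysis of higher derivatives, and differentiate it with respect to the type. In the winner-pivotal case, a further polynomial estimate is needed for incentive compatibility. We show that the theorem needs none of these steps.

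\subsection{Results}

Theorem \ref{thm} below contains both theorems of WWX. It asserts that their mechanism is feasible, and that it is optimal among all feasible direct linear mechanisms, including those with random shares and arbitrary public signals. The proof uses only a few sign conditions on the aftermarket payoffs (Fact \ref{fact}) and has three ingredients.

First, let $\theta$ be the winner's type and $m$ the seller's posterior mean. The virtual surplus gained by replacing $m$ with $\theta$ factors as $(\theta-m)G(\theta)$ with $G$ non-decreasing. Its expectation is therefore non-negative, which gives the revenue bound.

Second, virtual surplus has the form $\theta^2[A(\alpha)-\rho B(\alpha)]$, where $\alpha$ is the seller's share and the ``price'' $\rho$ falls with the type. By revealed preference, higher types are assigned a higher $B$, whatever the shapes of $A$ and $B$.

Third, the marginal payoff of a winner with type $\tau$ and report $r$ is this same $B$, evaluated at the share assigned to $r$, times a weighted average of $\tau$ and $r$. Underreporting lowers both factors and overreporting raises both. This gives global incentive compatibility, and is the step that makes the analysis of the share unnecessary.

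The proof of the theorem is complete in Appendices \ref{app:bound}--\ref{app:thm}. It includes a check that cash payments can be taken non-negative, as the model requires. Two supplements follow, and the theorem uses neither. We recover WWX's description of the optimal share and their comparison of the scenarios (Propositions \ref{prop:share} and \ref{prop:compare}). We also extend the theorem to their whole nested family of value functions (Proposition \ref{prop:ext}).

\subsection{Related literature}

The closest work is WWX, whose proof is the only earlier one we know. The model, the mechanism, the formulas for virtual surplus, and the plan of bounding revenue and then attaining the bound are theirs. Their setting combines auctions of incentive contracts \citep{LT,MM} with double moral hazard \citep{BL} and with disclosure to an aftermarket \citep{D,BP}.

Our tools are standard, and we prove what we use. The formula for information rents follows \citet{M}. The revealed-preference step is the basic argument of monotone comparative statics \citep{T}. Verifying incentive compatibility by integrating differences of marginal payoffs is also familiar; see \citet{R} and \citet{CE}.

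Our factorization does the work of the Jensen and covariance inequalities that WWX apply term by term. The idea that pooling costs a covariance appears in \citet{RS}. Certifying a disclosure rule by a multiplier on $\theta-m$ is weak duality for persuasion, as in \citet{K} and \citet{KCW}. Our contribution is to identify the structure that lets these tools settle the problem directly.

Section \ref{sec:model} sets out the model. Section \ref{sec:opt} states the theorem and compares the scenarios. Section \ref{sec:ext} treats other value functions, and Section \ref{sec:end} concludes. Proofs are collected in the Appendices.

\section{The model}\label{sec:model}

A seller has one asset and faces bidders $i=1,\dots,n$. Everyone is risk neutral. The private types $\theta_i$ are independent. Type $\theta_i$ has distribution $F_i$, with a continuous density $f_i>0$ on $\Theta_i=[\lo_i,\hi_i]\subset\mathbb{R}_+$. The inverse hazard rate $h_i=(1-F_i)/f_i$ is non-increasing.

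\subsection{Value creation and linear payments}

After the auction, the seller and the winner simultaneously choose efforts $e^s,e^b\in\mathbb{R}_+$. An effort $e$ costs $e^2/2$. A winner of type $\theta$ generates the value
\[
V=\begin{cases}
(\theta+e^s)\,e^b & \text{under winner-pivotal collaboration }(wp),\\
(\theta+e^b)\,e^s & \text{under seller-pivotal collaboration }(sp).
\end{cases}
\]
The seller receives a share $\alpha\in[0,1]$ of $V$, and the winner keeps the rest. Any bidder may also be charged a non-negative amount of cash. The seller's revenue, $\Rev$, is her expected cash and share income net of her effort cost.

\subsection{Aftermarket equilibrium}

Let $m$ be the mean of the seller's belief about the winner's type. This belief is commonly known. Put
\[
D=1-\alpha+\alpha^2,\qquad z=\frac{\alpha}{D},\qquad k=(1-\alpha)z=\frac1D-1.
\]
Since $D-\alpha=(1-\alpha)^2$, we have $0\le z\le1$ and $0\le k\le1-\alpha\le1-\alpha^2$.

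Each party's payoff is strictly concave in own effort, so best replies are unique. Under $wp$ they are $e^b=(1-\alpha)(\theta+e^s)$ and $e^s=\alpha\E[e^b]$, which gives $e^s=km$. Under $sp$ they are $e^b=(1-\alpha)e^s$ and $e^s=\alpha(m+e^b)$, which gives $e^s=zm$ and $e^b=km$.

Let $u(\alpha,m,\theta)$ be the winner's payoff before cash, and let $S(\alpha,m,\theta)$ be $V$ minus both effort costs. Substitution gives
\begin{align*}
u^{wp}&=\tfrac12(1-\alpha)^2(\theta+km)^2, &
S^{wp}&=\tfrac12(1-\alpha^2)(\theta+km)^2-\tfrac12k^2m^2,\\
u^{sp}&=km\theta+\tfrac12k^2m^2, &
S^{sp}&=zm\theta-\tfrac12\alpha^2z^2m^2.
\end{align*}
The proof of the theorem uses only the following properties of these functions.

\begin{fact}\label{fact}
In both scenarios $u\ge0$, and
\[
\frac{\partial u}{\partial\theta}=\beta\theta+\gamma m,\qquad
S=a_0\theta^2+a_1\theta m-a_2m^2,
\]
where the coefficients are continuous functions of $\alpha$ with
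\[
\beta,\gamma\ge0,\qquad \beta(1)=\gamma(1)=0,\qquad a_0\ge0,\qquad a_1\ge a_2.
\]
\end{fact}

Indeed, the coefficients are
\begin{center}
\begin{tabular}{cccccc}
\toprule
 & $\beta$ & $\gamma$ & $a_0$ & $a_1$ & $a_2$\\
\midrule
$wp$ & $(1-\alpha)^2$ & $(1-\alpha)^2k$ & $(1-\alpha^2)/2$ & $(1-\alpha^2)k$ & $\alpha^2k^2/2$\\
$sp$ & $0$ & $k$ & $0$ & $z$ & $\alpha^2z^2/2$\\
\bottomrule
\end{tabular}
\end{center}
and $a_1\ge k^2\ge a_2$ in the first row, while $a_1\ge z^2\ge a_2$ in the second.

\section{Optimal Mechanism}\label{sec:opt}

\subsection{Direct linear mechanism and feasibility}

A \emph{direct linear mechanism} is run by a mediator. It maps the reported types, measurably, to a lottery over outcomes. An outcome $I$ consists of a winner (or no sale), a share $\alpha$, the cash payments and a signal, and is publicly observed. Let $\chi_i$ be the indicator that $i$ wins. When he does, the seller holds a belief on $\Theta_i$ with mean $m=m(I)$. Beliefs obey Bayes' rule under truthful reporting, so
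\begin{equation}\label{bayes}
\E[\chi_i(\theta_i-m)\mid I]=0.
\end{equation}

Write $\E_r$ for expectation when bidder $i$ reports $r$ and the others are truthful. By independence, the distribution of $I$ then does not depend on his true type. Let $Q_i(r)=\E_r[\chi_i]$, and let $P_i(r)$ be his expected cash payment, counting payments on winning and on losing. If his type is $\theta$ and he chooses effort optimally, he obtains
\[
U_i(r,\theta)=\E_r[\chi_i\,u(\alpha,m,\theta)]-P_i(r).
\]
We abbreviate $U_i(\theta,\theta)$ to $U_i(\theta)$.

\begin{definition}
A mechanism is \textbf{feasible} if $U_i(\theta)\ge U_i(r,\theta)$ (incentive compatibility) and $U_i(\theta)\ge0$ (individual rationality) for all $i$ and all $r,\theta\in\Theta_i$. It is \textbf{optimal} if it maximizes $\Rev$ among feasible mechanisms.
\end{definition}

\subsection{Winner-pivotal and seller-pivotal collaboration}

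Fix either scenario. Put $A=a_0+a_1-a_2$ and $B=\beta+\gamma$, and define bidder $i$'s \emph{virtual surplus} $\phi_i$ by
\[
\Psi_i(\alpha,\theta)=A(\alpha)\theta^2-B(\alpha)h_i(\theta)\theta,\qquad
\phi_i(\theta)=\max_{\alpha\in[0,1]}\Psi_i(\alpha,\theta).
\]
These are the functions used by WWX, since $1+k=1/D$ gives
\[
A^{wp}=\frac{1-2\alpha^2(1-\alpha)-\alpha^4}{2D^2},\quad
B^{wp}=\frac{(1-\alpha)^2}{D},\quad
A^{sp}=\frac{2\alpha D-\alpha^4}{2D^2},\quad
B^{sp}=\frac{\alpha(1-\alpha)}{D}.
\]
By Fact \ref{fact}, $A,B\ge0$ and $B(1)=0$. Hence $\phi_i(\theta)\ge\Psi_i(1,\theta)\ge0$.

Let $\alpha_i^*(\theta)$ be any measurable choice of maximizer, for example the largest. If $0$ is a type, every share is a maximizer there, and we set $\alpha_i^*(0)=1$.

We follow the two steps of WWX. The first is an upper bound on revenue.

\begin{lemma}\label{lem:bound}
Every feasible mechanism satisfies $\Rev\le\E[\max_i\phi_i(\theta_i)]$.
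\end{lemma}
\begin{proof}
See Appendix \ref{app:bound}.
\end{proof}

The second step attains the bound. It needs only the following information about $\alpha_i^*$.

\begin{lemma}\label{lem:mono}
Both $\phi_i(\theta)$ and $B(\alpha_i^*(\theta))$ are non-decreasing in $\theta$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:mono}.
\end{proof}

\begin{theorem}[WWX, Theorems 1 and 2]\label{thm}
In either scenario, consider a direct linear mechanism with the following rules.
\begin{enumerate}
\item[(i)] The asset goes to a bidder whose report has the highest virtual surplus $\phi_i$, with uniform tie-breaking.
\item[(ii)] A winner $i$ who reports $r$ pays the share $\alpha_i^*(r)$. Cash payments on winning and losing are arranged in any way that gives
\begin{equation}\label{pay}
P_i(r)=Q_i(r)\,u(\alpha_i^*(r),r,r)-\int_{\lo_i}^{r}Q_i(\tau)B(\alpha_i^*(\tau))\,\tau\,d\tau.
\end{equation}
\item[(iii)] The signal is the winner's report, and the seller believes it.
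\end{enumerate}
Such mechanisms exist. Each is feasible and optimal, and earns $\E[\max_i\phi_i(\theta_i)]$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:thm}.
\end{proof}

In \eqref{pay}, $u(\alpha,r,r)$ equals $\frac12(1-\alpha)^2(r+kr)^2$ under $wp$ and $(k+\frac12k^2)r^2$ under $sp$. So \eqref{pay} is the payment condition of WWX.\footnote{The display in their Theorem 2 has a stray factor $\theta_i$ inside the squared term. Their payoff function, and the payment formula in their Section 4, agree with the expression here.}

\subsection{Impact of the pivotal role}

We now recover the finer properties that WWX prove on the way to the theorem, and the comparisons that they draw from it. For $\theta>0$, let $\rho_i(\theta)=h_i(\theta)/\theta$.

\begin{proposition}[WWX, Lemmas 2, 3, 5 and 6]\label{prop:share}
On positive types, the maximizer $\alpha_i^*$ is unique and $\phi_i$ is strictly increasing. Under $wp$, $\alpha_i^*$ lies in $(0,1)$ and is strictly decreasing. Under $sp$, it equals $1$ where $\rho_i\ge1$; where $\rho_i<1$, it lies in $(\frac12,1)$ and is strictly decreasing.
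\end{proposition}
\begin{proof}
See Appendix \ref{app:share}.
\end{proof}

WWX also assume $\lo_if_i(\lo_i)<1$. This serves only to ensure that $\rho_i$ crosses $1$ inside $\Theta_i$.

\begin{proposition}[WWX, Propositions 1--3]\label{prop:compare}
Fix the distributions. The optimal mechanisms compare as follows, where (1) and (2) refer to a winner of positive type.
\begin{enumerate}
\item[(1)] The seller's share is strictly higher under $sp$ than under $wp$.
\item[(2)] The pivotal party works strictly harder than the other party, and each party works strictly harder when pivotal than when not.
\item[(3)] Revenue is strictly higher under $sp$ than under $wp$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:compare}.
\end{proof}

\section{Extensions}\label{sec:ext}

WWX consider two further specifications, a nested family and perfectly substitutable efforts:
\begin{equation}\label{other}
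V=(\zeta\theta+e^s)\bigl((1-\zeta)\theta+e^b\bigr)\ \text{ with }\zeta\in[0,1],
\qquad\text{and}\qquad V=\theta(e^s+e^b).
\end{equation}
For the first, their Proposition 7 shows that the revenue bound is attained if two derivatives are negative at the optimal share. For the second, they state the optimal mechanism and omit the proof. Our argument covers both, with no side condition.

\begin{proposition}\label{prop:ext}
Fact \ref{fact} holds for every value function in \eqref{other}. Hence so do Lemmas \ref{lem:bound} and \ref{lem:mono} and Theorem \ref{thm}, with the corresponding $u$, $A$ and $B$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:ext}.
\end{proof}

\section{Conclusion}\label{sec:end}

The mechanism of WWX is optimal for two reasons. Disclosure raises expected virtual surplus because $a_1\ge a_2$ and $\gamma h_i$ is non-increasing. Truthful reporting survives disclosure because the winner's type and the seller's belief both raise his marginal payoff, with weights that sum to the coefficient $B$ on information rents. Neither reason depends on which party is pivotal. That distinction matters for the size of the optimal share, which can be studied after the theorem has been proved.

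\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\section*{Appendices}

\section{Proof of Lemma \ref{lem:bound}}\label{app:bound}

\paragraph{Information rents.} Since $\beta\ge0$, $U_i(r,\theta)$ is convex in $\theta$. Its slope at $\theta=r$ is the bounded function $W_i(r)=\E_r[\chi_i(\beta r+\gamma m)]$. Incentive compatibility gives
\[
U_i(\theta)\ge U_i(r,\theta)\ge U_i(r)+W_i(r)(\theta-r)\qquad\text{for all }r,\theta.
\]
Thus $U_i$ is convex and Lipschitz, with $U_i'=W_i$ almost everywhere. Integration by parts gives $\E[U_i(\theta_i)]=U_i(\lo_i)+\E[h_i(\theta_i)W_i(\theta_i)]$. Revenue is total surplus minus the bidders' payoffs, so
\begin{equation}\label{rev}
\Rev=\sum_i\E[\chi_iJ_i(\alpha,m,\theta_i)]-\sum_iU_i(\lo_i),
\end{equation}
where $J_i(\alpha,m,\theta)=S(\alpha,m,\theta)-h_i(\theta)(\beta\theta+\gamma m)$. Note that $J_i(\alpha,\theta,\theta)=\Psi_i(\alpha,\theta)$.

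\paragraph{Disclosure.} Fix $\alpha$ and $m\in\Theta_i$. By Fact \ref{fact},
\[
\Psi_i(\alpha,\theta)-J_i(\alpha,m,\theta)=(\theta-m)G(\theta),\qquad
G(\theta)=(a_1-a_2)\theta-a_2m-\gamma h_i(\theta),
\]
and $G$ is non-decreasing. Hence $(\theta-m)G(\theta)\ge(\theta-m)G(m)$, and so
\[
J_i(\alpha,m,\theta)\le\phi_i(\theta)-(\theta-m)G(m).
\]
The quantity $G(m)$ is bounded and is determined by the public outcome $I$. By \eqref{bayes}, $\E[\chi_i(\theta_i-m)G(m)]=0$. Since $U_i(\lo_i)\ge0$, $\phi_i\ge0$ and $\sum_i\chi_i\le1$, \eqref{rev} yields
\[
\Rev\le\sum_i\E[\chi_i\phi_i(\theta_i)]\le\E[\max_i\phi_i(\theta_i)].
\]

\section{Proof of Lemma \ref{lem:mono}}\label{app:mono}

For $\theta>0$, the ratio $\rho_i(\theta)=h_i(\theta)/\theta$ is strictly decreasing, because $h_i$ is non-increasing and is positive below $\hi_i$. We have
\begin{equation}\label{g}
\phi_i(\theta)=\theta^2g(\rho_i(\theta)),\qquad
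g(\rho)=\max_{\alpha\in[0,1]}\{A(\alpha)-\rho B(\alpha)\}.
\end{equation}
The function $g$ is non-negative and non-increasing, so $\phi_i$ is non-decreasing.

Next, let $\alpha$ and $\alpha'$ be maximizers at $\rho$ and $\rho'$, where $\rho>\rho'$. Then
\[
\rho'\,[B(\alpha')-B(\alpha)]\le A(\alpha')-A(\alpha)\le\rho\,[B(\alpha')-B(\alpha)],
\]
so $B(\alpha')\ge B(\alpha)$. Thus $B(\alpha_i^*(\theta))$ is non-decreasing on positive types. If $0$ is a type, both functions in the lemma take their least possible value, zero, there.

\section{Proof of Theorem \ref{thm}}\label{app:thm}

\paragraph{Feasibility.} By (i) and Lemma \ref{lem:mono}, $Q_i$ is non-decreasing, and hence so is
\[
y(r)=Q_i(r)B(\alpha_i^*(r)).
\]
By (iii), a winner who reports $r$ faces $m=r$. These beliefs satisfy \eqref{bayes}, and
\[
U_i(r,\theta)=Q_i(r)\,u(\alpha_i^*(r),r,\theta)-P_i(r).
\]
By \eqref{pay}, $U_i(\theta)=\int_{\lo_i}^{\theta}y(\tau)\tau\,d\tau$. This gives individual rationality and $U_i(\lo_i)=0$.

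Now fix $r$, and evaluate $\beta$ and $\gamma$ at $\alpha_i^*(r)$. Then $y(r)=Q_i(r)(\beta+\gamma)$ and $\partial_\tau U_i(r,\tau)=Q_i(r)(\beta\tau+\gamma r)$. Therefore
\begin{align*}
U_i(\theta)-U_i(r,\theta)
&=\int_r^\theta\bigl\{y(\tau)\tau-Q_i(r)(\beta\tau+\gamma r)\bigr\}\,d\tau\\
&=\int_r^\theta\bigl\{[y(\tau)-y(r)]\,\tau+Q_i(r)\,\gamma\,(\tau-r)\bigr\}\,d\tau.
\end{align*}
Both terms in the last integrand are non-negative for $\tau>r$ and non-positive for $\tau<r$. The integral is thus non-negative whether $\theta>r$ or $\theta<r$. This is incentive compatibility.

\paragraph{Existence.} The argument just given did not use the sign of $P_i$. Applied to the lowest type, together with $u\ge0$, it gives $0=U_i(\lo_i)\ge U_i(r,\lo_i)\ge-P_i(r)$. So the right side of \eqref{pay} is non-negative. Charging it on winning and on losing alike is one admissible payment rule.

\paragraph{Optimality.} Under truthful reporting, a winner $i$ has $m=\theta_i$ and $\alpha=\alpha_i^*(\theta_i)$, so $J_i=\phi_i(\theta_i)$. By \eqref{rev}, $U_i(\lo_i)=0$ and (i), revenue equals $\E[\max_i\phi_i(\theta_i)]$. This is the bound of Lemma \ref{lem:bound}.

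\section{Proof of Proposition \ref{prop:share}}\label{app:share}

We have $B^{wp}=1-z$, $B^{sp}=k$ and $A^{sp}(\alpha)=A^{wp}(1-\alpha)$, with
\[
(A^{wp})'=\frac{(1-\alpha)^3-\alpha}{D^3},\qquad
z'=\frac{1-\alpha^2}{D^2},\qquad k'=\frac{1-2\alpha}{D^2}.
\]
The slope of $A-\rho B$ has the sign of $L=D^2(A'-\rho B')$, and these formulas give
\begin{equation}\label{L}
L^{wp}=(1-\alpha)(1-z)-z+\rho(1-\alpha^2),\qquad
L^{sp}=(2-\alpha)k-(1-\rho)(2\alpha-1).
\end{equation}

\paragraph{Winner-pivotal.} Since $z$ increases from $0$ to $1$, $L^{wp}$ decreases strictly in $\alpha$, from $1+\rho$ to $-1$. Its only zero is the unique maximizer and lies in $(0,1)$. As $L^{wp}$ increases strictly in $\rho$ there, so does the zero.

\paragraph{Seller-pivotal.} If $\rho<1$, then $L^{sp}$ is positive on $[0,\frac12]$ and decreases strictly on $[\frac12,1]$ to $\rho-1<0$. Its only zero is the unique maximizer, lies in $(\frac12,1)$, and again increases strictly in $\rho$. If $\rho=1$, then $L^{sp}>0$ on $(0,1)$, so $1$ is the unique maximizer. It remains so for $\rho>1$, because $B\ge0=B(1)$.

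\medskip
The claims about $\alpha_i^*$ follow because $\rho_i$ is strictly decreasing. Finally, $g^{sp}\ge A^{sp}(1)=\frac12$, and $g^{wp}>A^{wp}(1)=0$ because $1$ is not a maximizer under $wp$. By \eqref{g}, $\phi_i$ is strictly increasing.

\section{Proof of Proposition \ref{prop:compare}}\label{app:compare}

Write $\alpha^{wp}$ and $\alpha^{sp}$ for the optimal shares at a given $\rho$.

\paragraph{Shares.} If $\rho\ge1$, then $\alpha^{sp}=1>\alpha^{wp}$. If $\rho<1$, evaluating \eqref{L} at $\alpha=\frac23$ gives $L^{wp}=\frac59\rho-\frac{17}{21}<0$ and $L^{sp}=\frac8{21}-\frac{1-\rho}3>0$. Hence $\alpha^{wp}<\frac23<\alpha^{sp}$.

\paragraph{Efforts.} In both scenarios the supporting party's effort is $k\theta$. The pivotal party's effort is $z(1-\alpha^{wp})\,\theta$ under $wp$ and $z(\alpha^{sp})\,\theta$ under $sp$, where $z(\cdot)$ denotes $z$ as a function of the share. Since $k(\alpha)=\alpha\,z(1-\alpha)=(1-\alpha)\,z(\alpha)$ and $z$ is strictly increasing,
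\[
z(1-\alpha^{wp})>k(\alpha^{wp}),\qquad z(\alpha^{sp})>k(\alpha^{sp}),
\]
\[
z(1-\alpha^{wp})>z(1-\alpha^{sp})\ge k(\alpha^{sp}),\qquad
z(\alpha^{sp})>z(\alpha^{wp})\ge k(\alpha^{wp}).
\]
These are the four comparisons claimed.

\paragraph{Revenue.} By Theorem \ref{thm} and \eqref{g}, it suffices to show $g^{sp}(\rho)>g^{wp}(\rho)$ for $\rho>0$. At $\alpha=\frac12$ we have $L^{wp}=\frac34(\rho-\frac23)$. If $0<\rho<\frac23$, then $\alpha^{wp}<\frac12$. The share $1-\alpha^{wp}$ under $sp$ then has the same $A$ as $\alpha^{wp}$ under $wp$, and a strictly smaller $B$. If $\rho\ge\frac23$, then
\[
g^{wp}(\rho)\le g^{wp}(\tfrac23)=A^{wp}(\tfrac12)-\tfrac23B^{wp}(\tfrac12)=\tfrac7{18}<\tfrac12\le g^{sp}(\rho).
\]

\section{Proof of Proposition \ref{prop:ext}}\label{app:ext}

In both cases $u\ge0$, because the winner can choose zero effort.

\paragraph{Nested family.} Put $x=\zeta\theta+e^s$. The best replies are $e^b=(1-\alpha)x$ and $e^s=\alpha\E[(1-\zeta)\theta+e^b]$. Hence $e^s=\kappa m$ with $\kappa=(1-\alpha\zeta)z$, and
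\[
u=(1-\alpha)(1-\zeta)\theta x+\tfrac12(1-\alpha)^2x^2,\qquad
S=(1-\zeta)\theta x+\tfrac12(1-\alpha^2)x^2-\tfrac12\kappa^2m^2.
\]
The coefficients are
\begin{gather*}
\beta=(1-\alpha)\zeta(2-\zeta-\alpha\zeta),\qquad \gamma=(1-\alpha)(1-\alpha\zeta)\kappa,\\
a_0=\zeta-\tfrac12\zeta^2(1+\alpha^2),\qquad a_1=(1-\alpha^2\zeta)\kappa,\qquad a_2=\tfrac12\alpha^2\kappa^2.
\end{gather*}
Since $0\le\kappa\le1-\alpha^2\zeta$, we have $a_1\ge\kappa^2\ge a_2$. The other conditions of Fact \ref{fact} are immediate.

\paragraph{Effort substitution.} Here $e^s=\alpha m$ and $e^b=(1-\alpha)\theta$, so
\[
u=\alpha(1-\alpha)\theta m+\tfrac12(1-\alpha)^2\theta^2,\qquad
S=\tfrac12(1-\alpha^2)\theta^2+\alpha\theta m-\tfrac12\alpha^2m^2,
\]
and Fact \ref{fact} holds by inspection.

\medskip
Appendices \ref{app:bound}--\ref{app:thm} use nothing about the aftermarket beyond Fact \ref{fact}, so they apply unchanged.

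\end{document}
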